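\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,xcolor,hyperref}

\DeclareMathOperator{\FS}{\mathsf{FS}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Cycle}{\mathsf{Cycle}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Long walks for friends and strangers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Kravitz described the connected components of the friends-and-strangers graph $\FS(\Cycle_n,Y)$ for every graph $Y$. We strengthen their description to a formula for the distance between any two vertices. We deduce that for every $n\geq3$, the largest possible diameter of such a component is exactly
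\[\binom n3+\max\{ab:a+b=n,\ \gcd(a,b)=1\},\]
and we find the unique extremal $Y$ for $n\geq7$. The best previous upper bound was $O(n^4)$. We then show that no polynomial bound survives when the cycle is replaced by an arbitrary graph, even under the assumption of connectedness: there are $n$-vertex graphs $X$ and $Y$ such that $\FS(X,Y)$ is connected and has diameter at least $(n-O(\log n))!$. This answers a question of Defant and Kravitz and is optimal up to a factor of $(n!)^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Suppose $n$ people are seated around a table. Two neighbors may trade seats if they are friends, but not if they are strangers. Which seatings can the group reach, and how many trades does it need to reach them?

Defant and Kravitz \cite{DK} placed these questions in a general framework. Let $X$ and $Y$ be graphs on $n$ vertices, where $X$ records which positions are adjacent and $Y$ records which people are friends. A \dfn{configuration} is a bijection $\sigma\colon V(X)\to V(Y)$, and a \dfn{friendly swap} exchanges two friends who occupy adjacent positions. The \dfn{friends-and-strangers graph} $\FS(X,Y)$ has the configurations as vertices and the friendly swaps as edges. The round table is the case $X=\Cycle_n$.

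\begin{example}
The graph $\FS(\Cycle_3,\Path_3)$ is a $6$-cycle, so it has diameter $3$. Making the two strangers into friends lowers the diameter to $2$.
\end{example}

The main theorem of \cite{DK} settles the first of our two questions. Let $\nu$ be the greatest common divisor of the sizes of the components of the complement $\overline Y$. Then each toric acyclic orientation of $\overline Y$ accounts for exactly $\nu$ components of $\FS(\Cycle_n,Y)$, and these are rotations of one another \cite[Theorem~4.7]{DK}. In particular, $\FS(\Cycle_n,Y)$ is connected if and only if $\overline Y$ is a forest and $\nu=1$ \cite[Corollary~4.14]{DK}. Later work extended this description to people with multiplicities \cite{Milojevic} and studied the cycle space \cite{DDLW}.

The second question was left open in \cite[Section~7.3]{DK}. Jeong \cite{Jeong} proved that the components of $\FS(\Cycle_n,Y)$ have diameter at most $(8+o(1))n^4$, and that the diameter is $O(n^3)$ when $\FS(\Cycle_n,Y)$ is connected. He also showed that the components of $\FS(\Path_n,Y)$ have diameter at most $\binom n2$.

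Defant and Kravitz further asked whether diameters are polynomially bounded for arbitrary $X$ and $Y$, and what happens if $\FS(X,Y)$ is required to be connected. Jeong \cite{Jeong} constructed disconnected friends-and-strangers graphs having a component of diameter $e^{\Omega(n)}$. Polynomial bounds are known under minimum-degree hypotheses \cite{AL,Mawhinney}. The possibility of exponential diameter in the connected case is recorded as open in \cite{Mawhinney}.

\medskip

In Section~\ref{Sec:Cycles}, we determine the metric of $\FS(\Cycle_n,Y)$ for every $Y$ (Theorem~\ref{ThmDistance}). The result includes a criterion for two configurations to lie in the same component, from which the number $\nu$ can be read off. The method is to unroll the cycle and count inversions of affine permutations. This device is classical: see \cite[Section~8.3]{BB}, and see Jerrum \cite{Jerrum} for the case $Y=K_n$. Related uses of winding numbers, lifts, and affine Coxeter relations appear in \cite{DK,DMR,DDLW}.

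In Section~\ref{Sec:Diameter}, we prove that the largest diameter of a component of $\FS(\Cycle_n,Y)$, over all $Y$, is exactly
\[\binom n3+M(n),\qquad\text{where }M(n)=\max\{ab: a,b\geq1,\ a+b=n,\ \gcd(a,b)=1\}\]
(Theorem~\ref{ThmDiameter}). Thus the quadratic bound for paths does not extend to cycles. We also lower Jeong's bound on the number of double flips between equivalent acyclic orientations from $(4+o(1))n^4$ to $n^2/2$.

In Section~\ref{Sec:Alarms}, we develop a method for making a friends-and-strangers graph connected without creating shortcuts. We apply it in Section~\ref{Sec:Large} to obtain connected graphs $\FS(X,Y)$ of diameter at least $(n-O(\log n))!=(n!)^{1-o(1)}$ (Theorem~\ref{ThmLarge}). This exceeds the previous lower bound even for components of disconnected graphs. The idea of simulating computation with sliding pieces is familiar from hardness proofs \cite{HD,YZ}, and rotating cycles already play a role in Jeong's construction. The additional difficulty here is that all $n!$ configurations must be reachable, including those that encode no computation at all.

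Section~\ref{Sec:Conclusion} collects some open problems.

\subsection{Notation and terminology}
All graphs are finite and simple. The graphs $\Path_n$ and $\Cycle_n$ have vertex set $[n]=\{1,\ldots,n\}$, in the usual order. We write $\oplus$ for disjoint union and $\dist$ for distance in a friends-and-strangers graph. When we construct graphs $X$ and $Y$, there are no edges or friendships other than the ones we list.

\section{Cycles}\label{Sec:Cycles}

Throughout this section and the next, let $n\geq3$, let $V=V(Y)$, and let $Z_1,\ldots,Z_r$ be the vertex sets of the components of $\overline Y$. Put $n_i=|Z_i|$.

A \dfn{lift} of a configuration $\sigma\colon[n]\to V$ is a vector $x\in\mathbb Z^V$ such that $x_u\equiv\sigma^{-1}(u)\pmod n$ for all $u$. Given lifts $x$ and $y$ of two configurations, define
\[c_{uv}=c_{uv}(x,y)=\left\lfloor\frac{y_u-y_v}{n}\right\rfloor-\left\lfloor\frac{x_u-x_v}{n}\right\rfloor
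\qquad\text{and}\qquad \ell(x,y)=\sum_{\{u,v\}\subseteq V}|c_{uv}|.\]
Note that $c_{vu}=-c_{uv}$. One should think of $c_{uv}$ as the net number of times that $u$ overtakes $v$. We call $(x,y)$ \dfn{admissible} if $\sum_ux_u=\sum_uy_u$ and $c_{uv}=0$ for every edge $\{u,v\}$ of $\overline Y$.

\begin{theorem}\label{ThmDistance}
Let $\sigma$ and $\tau$ be vertices of $\FS(\Cycle_n,Y)$, and fix a lift $x$ of $\sigma$. Then $\sigma$ and $\tau$ are in the same component if and only if $\tau$ has a lift $y$ such that $(x,y)$ is admissible. In this case, $\dist(\sigma,\tau)$ is the minimum of $\ell(x,y)$ over all such $y$.
\end{theorem}

\begin{proof}
Suppose $x_v\equiv x_u+1\pmod n$. We lift the swap of $u$ and $v$ by increasing $x_u$ by $1$ and decreasing $x_v$ by $1$. This preserves the sum of the coordinates, increases $\lfloor(x_u-x_v)/n\rfloor$ by $1$, and does not change the corresponding floor for any other pair. Therefore, a walk of length $L$ from $\sigma$ to $\tau$ lifts to give an admissible pair $(x,y)$ with $\ell(x,y)\leq L$.

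Conversely, let $(x,y)$ be admissible with $x\neq y$. Define a bijection $f\colon\mathbb Z\to\mathbb Z$ by $f(x_u+kn)=y_u+kn$. If $f$ were increasing, then it would be a translation, and the equality of sums would force $x=y$. Hence $f(i)>f(i+1)$ for some $i$. Write $i=x_u+kn$ and $i+1=x_v+k'n$. Then $x_u-x_v=(k'-k)n-1$, while $y_u-y_v>(k'-k)n$. It follows that $c_{uv}\geq1$, so $u$ and $v$ are friends. Swapping them turns $x$ into a lift $x'$ such that $(x',y)$ is admissible and $\ell(x',y)=\ell(x,y)-1$. Repeating this step, we reach $y$ after exactly $\ell(x,y)$ friendly swaps.
\end{proof}

Replacing $y$ by $y+nk$, where $k\in\mathbb Z^V$, adds $k_u-k_v$ to $c_{uv}$. Consequently,
\begin{equation}\label{EqLifts}
\text{if $(x,y)$ is admissible, then so is $(x,y+nk)$ iff $k$ is constant on each $Z_i$ and $\textstyle\sum_uk_u=0$.}
\end{equation}

\begin{remark}
Rotate $\sigma$ by $j$ seats. The lifts of the rotated configuration for which $c_{uv}$ vanishes on the edges of $\overline Y$ are the vectors $(x_u+j+nk_u)_u$ with $k$ constant on each $Z_i$. One of these has the same sum as $x$ if and only if $j\in n_1\mathbb Z+\cdots+n_r\mathbb Z=\nu\mathbb Z$. Thus each component has exactly $\nu$ distinct rotations, as in \cite[Theorem~4.7]{DK}.
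\end{remark}

We will need one more property of the numbers $c_{uv}$. Let $t_{uvw}=c_{uv}+c_{vw}+c_{wu}$. This quantity changes sign when two of its indices are transposed.

\begin{lemma}\label{LemTriangle}
If $(x,y)$ is admissible, then $|t_{uvw}|\leq1$ for all $u,v,w$, and
\[\sum_{w\in V}t_{uvw}=nc_{uv}-(y_u-x_u)+(y_v-x_v).\]
\end{lemma}

\begin{proof}
The floors of three non-integers with sum $0$ add up to $-1$ or $-2$, which proves the first claim. As $w$ varies, the fractional part of $(x_u-x_w)/n$ takes each of the values $0,1/n,\ldots,(n-1)/n$ once, and the same is true for $y$. Since $x$ and $y$ have the same sum, we get $\sum_wc_{uw}=y_u-x_u$. This gives the second claim.
\end{proof}

\section{Diameters for Cycles}\label{Sec:Diameter}

The quantity $M(n)$ equals $(n^2-1)/4$ if $n$ is odd, $n^2/4-1$ if $4\mid n$, and $n^2/4-4$ if $n\equiv2\pmod4$.

\begin{theorem}\label{ThmDiameter}
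Let $Y$ be a graph on $n\geq3$ vertices. Every component of $\FS(\Cycle_n,Y)$ has diameter at most $\binom n3+M(n)$. If $\overline Y\cong\Path_a\oplus\Path_b$ with $\gcd(a,b)=1$ and $ab=M(n)$, then $\FS(\Cycle_n,Y)$ is connected and has exactly this diameter. For $n\geq7$, no other $Y$ attains the bound.
\end{theorem}

We prepare for the proof with two lemmas. Given an admissible pair and indices $i\neq j$, let $\mu_{ij}$ be the average of $c_{uv}$ over $u\in Z_i$ and $v\in Z_j$. Let $R_{ij}=(n_i+n_j-2)/2$.

\begin{lemma}\label{LemSums}
If $(x,y)$ is admissible, then
\[\sum_{\{u,v\}\subseteq Z_i}|c_{uv}|\leq\binom{n_i}3\qquad\text{and}\qquad\sum_{u\in Z_i,\,v\in Z_j}|c_{uv}|\leq n_in_j\max\{|\mu_{ij}|,R_{ij}\}.\]
Equality in the first bound requires $Z_i$ to induce a path in $\overline Y$.
\end{lemma}

\begin{proof}
Let $d$ denote distance in $\overline Y$. In a connected graph on $m$ vertices, the distances from a given vertex sum to at most $\binom m2$, with equality only if the graph is a path. By deleting a non-cut vertex and using induction, we obtain the well-known fact that the distances between all pairs sum to at most $\binom{m+1}3$, again with equality only for a path.

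If $\{u,u'\}$ is an edge of $\overline Y$, then $|c_{uv}-c_{u'v}|=|t_{uu'v}|\leq1$ for every $v$. For distinct $u,v\in Z_i$, walking from $u$ to a neighbor of $v$ therefore gives $|c_{uv}|\leq d(u,v)-1$. The first bound follows because $\binom{n_i+1}3-\binom{n_i}2=\binom{n_i}3$.

For $u,u'\in Z_i$ and $v,v'\in Z_j$, we likewise have $|c_{uv}-c_{u'v'}|\leq d(u,u')+d(v,v')$. Averaging over $u'$ and $v'$ yields $|c_{uv}-\mu_{ij}|\leq R_{ij}$. Let $F(s)$ be the average of $|c_{uv}-\mu_{ij}+s|$. Then $F$ is convex, and $F(s)=|s|$ whenever $|s|\geq R_{ij}$. Hence $F(\mu_{ij})\leq\max\{|\mu_{ij}|,R_{ij}\}$.
\end{proof}

Let $m_i$ be the average of $(y_u-x_u)/n$ over $u\in Z_i$.

\begin{lemma}\label{LemBalanced}
Suppose $\sigma$ and $\tau$ are in the same component, and let $x$ be a lift of $\sigma$. There is a lift $y$ of $\tau$ such that $(x,y)$ is admissible and, for all $i\neq j$,
\[|m_i-m_j|\leq\frac{n_i+n_j}{2\gcd(n_i,n_j)}\qquad\text{and}\qquad|\mu_{ij}|\leq\frac{n_i+n_j}{2\gcd(n_i,n_j)}+\frac{n-n_i-n_j}{n}.\]
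\end{lemma}

\begin{proof}
Among the lifts with $(x,y)$ admissible, choose one that minimizes $\sum_u((y_u-x_u)/n)^2$. Let $g=\gcd(n_i,n_j)$. In \eqref{EqLifts}, take $k$ to be $-n_j/g$ on $Z_i$, $n_i/g$ on $Z_j$, and $0$ elsewhere. This changes the sum of squares by
\[\frac{n_in_j}{g}\left(\frac{n_i+n_j}{g}-2(m_i-m_j)\right),\]
which must be nonnegative. By symmetry, the first inequality follows.

Averaging the identity in Lemma~\ref{LemTriangle} gives
\[\mu_{ij}-(m_i-m_j)=\frac1{nn_in_j}\sum_{u\in Z_i}\sum_{v\in Z_j}\sum_{w\in V}t_{uvw}.\]
The terms with $w\in Z_i$ cancel by antisymmetry, as do the terms with $w\in Z_j$. Each remaining term has absolute value at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDiameter}]
Let $\sigma$ and $\tau$ be in the same component, and choose $(x,y)$ as in Lemma~\ref{LemBalanced}. Let $e_2$ and $e_3$ be the elementary symmetric polynomials of degrees $2$ and $3$ in $n_1,\ldots,n_r$. Sorting the triples of people by the components that they meet, we find that
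\[\binom n3=\sum_i\binom{n_i}3+\sum_{i<j}n_in_jR_{ij}+e_3.\]
Lemma~\ref{LemBalanced} gives $|\mu_{ij}|\leq R_{ij}+1+(n-n_i-n_j)/n$. Theorem~\ref{ThmDistance} and Lemma~\ref{LemSums} now imply that
\begin{equation}\label{EqMain}
\dist(\sigma,\tau)\leq\binom n3+E,\qquad\text{where }E=e_2-\left(1-\frac3n\right)e_3.
\end{equation}

\smallskip\noindent\emph{Case 1: $r\leq2$.} If $r=1$, then $E=0$. If $r=2$ and $\gcd(n_1,n_2)=1$, then $E=n_1n_2\leq M(n)$. Here the distance can equal $\binom n3+M(n)$ only if $n_1n_2=M(n)$ and, by Lemma~\ref{LemSums}, both components of $\overline Y$ are paths. If $r=2$ and $\gcd(n_1,n_2)\geq2$, then $n\geq4$ and $|\mu_{12}|\leq n/4\leq R_{12}$, so the distance is at most $\binom n3$.

\smallskip\noindent\emph{Case 2: $r\geq3$ and $n\geq7$.} The formulas for $M(n)$ show that $M(n)\geq2n-2$, so it suffices to prove that $E<2n-2$. Note that $1-3/n\geq1/2$. If $r\geq4$, then replacing $n_1$ and $n_2$ by their sum decreases $e_2$ by $n_1n_2$ and decreases $e_3$ by $n_1n_2(n-n_1-n_2)\geq2n_1n_2$. This does not decrease $E$, so we may assume $r=3$. If some part, say $n_1$, equals $1$, then
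\[E=n-1+\frac{3n_2n_3}{n}\leq n-1+\frac{3(n-1)^2}{4n}<2n-2.\]
Otherwise, $0\leq(n_1-2)(n_2-2)(n_3-2)=e_3-2e_2+4n-8$, so $E\leq e_2-e_3/2\leq2n-4$.

\smallskip\noindent\emph{Case 3: $r\geq3$ and $n\leq6$.} The smallest $n_i$ divides all of the others, so we may assume $n_3\mid n_1$. Choose $u\in Z_1$ and $v\in Z_2$. In \eqref{EqLifts}, take $k$ to be $-c_{uv}$ on $Z_1$, $c_{uv}n_1/n_3$ on $Z_3$, and $0$ elsewhere. The new admissible pair has $c_{uv}=0$. By Theorem~\ref{ThmDistance}, $\sigma$ and $\tau$ stay in the same component when we delete the edge $\{u,v\}$ from $Y$. This deletion lowers $r$ and cannot lower $\dist(\sigma,\tau)$. Repeating it brings us to Case~1.

\smallskip\noindent\emph{Sharpness.} Let $\overline Y$ consist of the paths $u_1\cdots u_a$ and $v_1\cdots v_b$, where $\gcd(a,b)=1$. The graph $\FS(\Cycle_n,Y)$ is connected by \cite[Corollary~4.14]{DK}. Define lifts of two configurations by
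\[x_{u_i}=i,\qquad x_{v_i}=a+i,\qquad y_{u_i}=a+1-i+ni,\qquad y_{v_i}=n+1-i+ni.\]
For $i<j$, we have $c_{u_ju_i}=j-i-1$ and $c_{v_jv_i}=j-i-1$. These numbers vanish on the edges of $\overline Y$, and they contribute $\binom a3+\binom b3$ to $\ell(x,y)$.

We now modify $y$ without changing these numbers. First, the sums of $x$ and $y$ are congruent modulo $n$. Since $\gcd(a,b)=1$, we can make them equal by adding a suitable multiple of $n$ to $y$ on each path. Next, in every configuration some $u_i$ immediately precedes some $v_j$, and some $v_j$ immediately precedes some $u_i$. Applying lifted swaps to $y$, we can therefore raise or lower $\sum_{i,j}c_{u_iv_j}$ by $1$ as often as we like. We make this sum equal to the integer $abn/2$, so that $\mu_{12}=n/2$.

Let $\sigma$ and $\tau$ be the configurations with lifts $x$ and $y$. By \eqref{EqLifts}, every lift of $\tau$ that forms an admissible pair with $x$ is obtained by adding $n\cdot sb$ to $y$ on the first path and $-n\cdot sa$ on the second, for some $s\in\mathbb Z$. Such a lift has $|\mu_{12}|=|n/2+sn|\geq n/2$. Hence
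\[\dist(\sigma,\tau)\geq\binom a3+\binom b3+\frac{abn}2=\binom n3+ab.\qedhere\]
\end{proof}

Each configuration $\sigma$ induces an acyclic orientation of $\overline Y$, in which edges point toward the later position; we call $\sigma$ a \dfn{linear extension} of this orientation. A \dfn{double flip} reverses all edges at a source and at a sink that are not adjacent. By \cite[Theorem~4.1]{DK}, two configurations are in the same component of $\FS(\Cycle_n,Y)$ if and only if their orientations are related by a sequence of double flips.

\begin{corollary}
If two acyclic orientations of a graph on $n\geq3$ vertices are related by a sequence of double flips, then they are related by a sequence of at most $n^2/2$ double flips.
\end{corollary}

\begin{proof}
Call the graph $\overline Y$, and let $\sigma$ and $\tau$ be linear extensions of the two orientations. Set $x_u=\sigma^{-1}(u)$, choose $y$ as in Lemma~\ref{LemBalanced}, and write $y_u=\tau^{-1}(u)+nk_u$. Then $\sum_uk_u=0$. Since $\sum_in_im_i=0$, we have $|m_i|\leq n/2$. The quantity $(y_u-x_u)/n$ changes by less than $1$ along each edge of $\overline Y$, so it is within $(n-1)/2$ of $m_i$ on $Z_i$. It follows that $|k_u|\leq n$.

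Every edge directed from $v$ to $u$ by $\sigma$ satisfies $0<y_u-y_v<n$. Thus, if $k=0$, then the two orientations agree. Otherwise, choose $u$ maximizing $y_u$ and $v$ minimizing $y_v$. Then $u$ is a sink, $v$ is a source, and $k_u>0>k_v$. Since $y_u-y_v>n$, these two vertices are not adjacent in $\overline Y$. Replace $\sigma$ by a linear extension of the same orientation that begins with $v$ and ends with $u$; the pair $(x,y)$ remains admissible. Swapping $u$ and $v$ performs a double flip and gives $x_u=n+1$ and $x_v=0$. Now subtract $n$ from $x_u$ and $y_u$, and add $n$ to $x_v$ and $y_v$. We obtain an admissible pair of the original form in which $\sum_w|k_w|$ has decreased by $2$.
\end{proof}

\section{Alarms and Connectivity}\label{Sec:Alarms}

We now allow $X$ to be arbitrary. Our plan is to build a puzzle in which certain configurations set off alarms, and then to attach a lock that opens only after an alarm has sounded.

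A \dfn{simple alarm} is specified by a set $U$ of vertices and a set $S$ of people; it \dfn{sounds} when someone in $S$ stands on $U$. To \dfn{confine} $S$ to $U$ is to add the simple alarm that sounds when someone in $S$ is outside $U$. To \dfn{reserve} $U$ for $S$ is to add the one that sounds when someone outside $S$ is on $U$. A \dfn{pair alarm} sounds when two specified distinct people stand on two specified distinct vertices, in a specified order. When we enlarge the graphs, the existing alarms keep their original sets of vertices and people.

A configuration is \dfn{silent} if no alarm sounds. The \dfn{delay} of a puzzle is the maximum, over all configurations, of the number of moves needed to sound an alarm. Thus the delay is finite exactly when an alarm can be reached from every configuration.

We will use Wilson's theorem \cite{Wilson}: if $X$ is biconnected, is not bipartite, and is neither a cycle nor a certain triangle-free graph on $7$ vertices, then $\FS(X,Y)$ is connected whenever some person is friends with everyone else.

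\begin{proposition}\label{PropLock}
Let $X_0$ and $Y_0$ be graphs on $m$ vertices, equipped with $k$ simple alarms, and suppose the delay $D$ is finite. For every $n\geq m+2k+12$, there are graphs $X$ and $Y$ on $n$ vertices such that $\FS(X,Y)$ is connected and has diameter at least $D$.
\end{proposition}

\begin{proof}
Let the alarms be $(U_i,S_i)$ for $i\in[k]$. Add the following vertices to $X_0$:
\begin{itemize}
\item \dfn{hubs}, forming disjoint sets $H_1,H_2,H_3$ of sizes $2$, $3$, and $n-m-2k-8\geq4$;
\item vertices $q_1,\ldots,q_k$, where $q_i$ is adjacent to every vertex of $U_i$;
\item \dfn{cells} $z_1,\ldots,z_{k+3}$, with neighborhoods $N(z_1)=H_1$, $N(z_2)=H_2$, and $N(z_{3+i})=H_3\cup\{q_1,\ldots,q_i\}$ for $0\leq i\leq k$.
\end{itemize}
The \dfn{core} consists of all vertices other than the cells. Make each hub adjacent to every other core vertex.

For each new vertex $w$, add a new person $\widehat w$. Make $\widehat q_i$ friends with everyone in $S_i$. Call $\widehat z_j$ \dfn{key} $j$, and make it friends with everyone outside $B_j=\{\widehat w:w\in N(z_j)\}$. The keys are all friends with one another. The sizes $|B_j|=\deg z_j$ are strictly increasing, and each of $B_1$ and $B_2$ is disjoint from every other $B_j$.

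Call a configuration \dfn{standard} if $\widehat w$ stands on $w$ for every new vertex $w$. If the restriction of a standard configuration to $X_0$ is silent, then the only friendly swaps are those of $\FS(X_0,Y_0)$. Therefore, some standard configuration has distance at least $D$ from every nonstandard one. We prove connectedness in four steps. Call a configuration \dfn{open} if keys $1$ and $2$ are both in the core.

\smallskip\noindent\emph{Step 1. If $j\in\{1,2\}$ and key $j$ is in the core, then we can permute the people in the core who are outside $B_j$ arbitrarily.} The vertices that they occupy include at least $6$ hubs, so Wilson's theorem applies to the subgraph that these vertices induce.

\smallskip\noindent\emph{Step 2. All open configurations are in one component.} Let $T$ be the set of people in the core. The sets $T\setminus B_1$ and $T\setminus B_2$ intersect and cover $T$, so Step~1 lets us permute $T$ arbitrarily. It remains to exchange the occupant $t$ of a cell $z$ with any $t'\in T$ other than keys $1$ and $2$. If $t,t'\notin B_j$ for some $j\in\{1,2\}$, place key $j$ and $t'$ on two neighbors of $z$, and swap the key first with $t$ and then with $t'$. Otherwise, make two such exchanges, using as an intermediary a member of $T\setminus(B_1\cup B_2)$ other than keys $1$ and $2$. Such a person exists because $|T|\geq9$.

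\smallskip\noindent\emph{Step 3. If some key is in the core, then we can reach an open configuration.} Suppose key $1$ is in a cell. If it has a friend on a neighboring vertex, swap the two. If not, then its cell has degree at most $2$, so the cell is $z_1$ and $B_1$ fills $H_1$. The key that is in the core can then swap onto $H_1$ and swap with key $1$. Thus we may assume that key $1$ is in the core.

Suppose key $2$ is in a cell, and let $w$ be a neighbor of that cell. If the occupant of $w$ is in $B_1$, then key $2$ can swap with it. Otherwise, use Step~1 to put someone outside $B_1\cup B_2\cup\{\widehat z_1\}$ on $w$, and then swap.

\smallskip\noindent\emph{Step 4. Every component has a configuration with a key in the core.} Suppose some component does not. In each of its configurations, the keys fill the cells and are surrounded by strangers. Key $j$ is then in a cell of degree at most $|B_j|$. This forces key $j$ to be on $z_j$, and $B_j$ to fill $N(z_j)$, for every $j$. Hence $\widehat q_i$ is on $q_i$ for every $i$, and the people of $Y_0$ fill $X_0$. Because $D$ is finite, swaps within $X_0$ can bring someone in some $S_i$ onto $U_i$. That person can swap with $\widehat q_i$, which is a contradiction.
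\end{proof}

The next two lemmas let us work with more flexible puzzles. Both rely on the following \dfn{projection principle}. Let $\pi$ be a surjection from a set $\mathcal T$ of configurations of a new puzzle onto the configurations of an old puzzle. Suppose that whenever $\tau\in\mathcal T$ and $\pi(\tau)$ is silent, $\tau$ is silent, and every neighbor $\tau'$ of $\tau$ lies in $\mathcal T$ and has $\pi(\tau')$ equal or adjacent to $\pi(\tau)$. Then the new delay is at least the old one. Indeed, a walk that starts in $\mathcal T$ cannot sound an alarm before its projection does.

\begin{lemma}\label{LemPair}
Suppose $\FS(X,Y)$ is equipped with simple alarms and pair alarms and has finite delay. We can replace any one pair alarm with $8$ simple alarms, adding $4$ vertices and $4$ people, so that the delay remains finite and does not decrease.
\end{lemma}

\begin{proof}
Suppose the alarm sounds when $s_1$ is on $u_1$ and $s_2$ is on $u_2$. For $i\in\{1,2\}$, add vertices $a_i,b_i$ adjacent to $u_i$, and add people $\rho_i,\beta_i$, where $\rho_i$ is friends with $s_i$ and $\beta_i$. Make $b_1$ adjacent to $b_2$, and make $\rho_1$ friends with $\rho_2$. Confine $\rho_i$ to $\{a_i,u_i,b_i\}$ and $\beta_i$ to $\{u_i,b_i\}$. Reserve $a_i$ for $\{\rho_i,s_i\}$ and $b_i$ for $\{\rho_i,\beta_i\}$.

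Let $\mathcal T$ be the set of configurations in which none of the new alarms sounds. In such a configuration, the occupants of $(a_i,u_i,b_i)$ are
\[(\rho_i,*,\beta_i),\qquad(s_i,\rho_i,\beta_i),\qquad\text{or}\qquad(s_i,\beta_i,\rho_i),\]
where $*$ is an old person. Friendly swaps return each $\rho_i$ to $a_i$. Let $\pi$ record the resulting configuration of the old people. From there we can follow old moves until an old alarm sounds. If it is the discarded alarm, then we move each $\rho_i$ to $b_i$ and swap $\rho_1$ with $\rho_2$, which sounds a new alarm. Thus the delay is finite.

Now suppose $\tau\in\mathcal T$ and $\pi(\tau)$ is silent. An old person on an old vertex stays in place under $\pi$, so $\tau$ is silent. At least one $\rho_i$ is on $a_i$, so $\rho_1$ and $\rho_2$ are not adjacent. Every friendly swap therefore either moves some $\rho_i$ between the three displayed patterns or exchanges two old people on old vertices. The former does not change the projection, and the latter changes it by an old move. The projection principle applies.
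\end{proof}

A \dfn{robot puzzle} consists of a graph $B$, a set $P$ of $|V(B)|-1$ \dfn{pieces}, a set $Q$ of at least two \dfn{states}, a set $A_q\subseteq P$ for each $q\in Q$, and a list of \dfn{transitions} $(u,\{q,q'\})$ with $u\in V(B)$ and $q,q'\in Q$. A configuration places all of the pieces and one state, called the \dfn{robot}, on the vertices of $B$. There are two kinds of moves. The robot in state $q$ may swap with an adjacent piece in $A_q$. The robot on $u$ may change between the states $q$ and $q'$ if $(u,\{q,q'\})$ is a transition. Alarms are defined as before, with $P\cup Q$ as the set of people.

\begin{lemma}\label{LemRobot}
Consider a robot puzzle with $h$ transitions, $k$ simple or pair alarms, and finite delay $D$. There are graphs $X$ and $Y$ on $|V(B)|+O(|Q|+h)$ vertices, equipped with $k+O(|Q|+h)$ simple or pair alarms, whose delay is finite and at least $D$.
\end{lemma}

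\begin{proof}
Start with the graph $B$, together with vertices $d_1,\ldots,d_{|Q|-1}$ that will store the unused states. Start with the people $P\cup Q$, making each state $q$ friends with the pieces in $A_q$. Keep the given alarms, and confine $P$ to $B$.

Consider the triples $(c,c',F)$ of the following two forms: $(u,d_1,\{q,q'\})$ for each transition $(u,\{q,q'\})$, and $(d_1,d_j,Q)$ for each $j\geq2$. For each triple, we add a \dfn{gear}. It has three new vertices $a,b,b'$, forming a $5$-cycle $(c,a,c',b,b')$, and three new people $g,s,s'$, whom we call its \dfn{members}. The person $g$ is friends with $s$, $s'$, and everyone in $F$. Confine the members to the $5$-cycle, and reserve $\{a,b,b'\}$ for $F\cup\{g,s,s'\}$. Also add the ten pair alarms that detect $s$ and $s'$ on consecutive vertices of the $5$-cycle.

Let $\mathcal T$ be the set of configurations in which no new simple alarm sounds and in which, on each $5$-cycle, $s$ and $s'$ alternate with the two non-members once $g$ is ignored. A silent configuration outside $\mathcal T$ has a gear in which $g$ lies directly between $s$ and $s'$, and one swap then sounds an alarm.

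In a configuration in $\mathcal T$, the occupants of $(c,a,c',b,b')$ follow one of ten patterns. Here $t$ and $t'$ are the non-members, and $\circ$ stands for either $s$ or $s'$:
\[\begin{array}{lll}
P_0=(t,\circ,t',\circ,g),&\quad P_1=(g,\circ,t',\circ,t),&\quad P_2=(\circ,g,t',\circ,t),\\
P_3=(\circ,t',g,\circ,t),&\quad P_4=(\circ,t',\circ,g,t),&\quad P_5=(\circ,t',\circ,t,g),\\
P_6=(g,t',\circ,t,\circ),&\quad P_7=(t',g,\circ,t,\circ),&\quad P_8=(t',\circ,g,t,\circ),\\
P_9=(t',\circ,t,g,\circ).
\end{array}\]
Moving $g$ forward around the cycle runs through this list and then returns to $P_0$ with $t$ and $t'$ exchanged. The gear is \dfn{at rest} in patterns $P_0$ and $P_9$.

Bring each gear to rest by going backward to $P_0$ from $P_1,\ldots,P_4$, or forward to $P_9$ from $P_5,\ldots,P_8$. These swaps are friendly because of the reservation. They involve only $a,b,b'$ and those of $c,c'$ that members of this gear occupied at the outset, so the swaps for different gears are independent. Afterward, $B$ holds all of the pieces and one state. Let $\pi(\tau)$ be this configuration of the robot puzzle.

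A gear at rest can exchange the occupants of $c$ and $c'$ whenever both are in $F$. We can therefore bring any unused state to $d_1$ and carry out any transition. Thus every move of the robot puzzle can be simulated, and the new delay is finite.

It remains to check the projection principle. Let $\tau\in\mathcal T$. No new alarm sounds in $\tau$, and a piece or state on $B$ stays in place under $\pi$. So $\tau$ is silent if $\pi(\tau)$ is. Now consider a friendly swap from $\tau$.

Suppose the swap is across an edge of $B$. Only one occupant of $B$ is not a piece, so the swap involves a piece, and the other participant must be a state. The result is in $\mathcal T$, and the projection changes by the same swap.

Suppose instead that the swap is across an edge of a $5$-cycle. No two non-members are consecutive, so the swap involves a member of that gear and must move its person $g$ by one step. The patterns of the other gears are unaffected, and the result is in $\mathcal T$. The projection can change only in the step between $P_4$ and $P_5$. That step exchanges the two elements of $F$ that occupy $c$ and $c'$ once all gears are at rest. It therefore either performs a transition or only rearranges unused states.
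\end{proof}

\section{Connected Graphs of Nearly Factorial Diameter}\label{Sec:Large}

\begin{theorem}\label{ThmLarge}
There is an absolute constant $C$ with the following property. For every sufficiently large $n$, there are graphs $X$ and $Y$ on $n$ vertices such that $\FS(X,Y)$ is connected and has diameter at least $(n-\lceil C\log n\rceil)!$.
\end{theorem}

We will build a robot that has to list permutations before it can sound an alarm. The listing uses the following special case of a theorem of Williams.

\begin{theorem}[Williams \cite{Williams}]\label{ThmWilliams}
Given a permutation $w_1\cdots w_m$ of $[m]$, let $i$ be the length of its longest decreasing prefix. Move one entry to the front, namely $w_m$ if $i=m$, $w_{i+2}$ if $i\leq m-2$ and $w_{i+2}<w_i$, and $w_{i+1}$ otherwise. This operation permutes the $m!$ permutations in a single cycle.
\end{theorem}

Let $N\geq5$, and arrange \dfn{cards} numbered $0,\ldots,N-1$ in a circle, with a pointer at one of them. A \dfn{program} is a finite set of instructions of the following kinds: advance the pointer; move the pointer back; exchange the current card with the next card; test whether the current card is in a specified set; halt. A test specifies a next instruction for each of its two outcomes. Every other non-halting instruction specifies a single next instruction.

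\begin{lemma}\label{LemProgram}
There is a program with $O(\log N)$ instructions that halts from every starting instruction and arrangement, and that runs for at least $(N-1)!$ steps from some starting instruction and arrangement.
\end{lemma}

\begin{proof}
We can compare two nearby cards by testing their binary digits in turn. This takes $O(\log N)$ instructions and no loops. Use the following program.
\begin{enumerate}
\item Advance until the current card is $0$, and then advance once more.
\item Advance as long as the next card is nonzero and smaller than the current card. If the next card is now $0$, halt.
\item Advance twice if the card two places ahead is nonzero and smaller than the current card. Otherwise, advance once.
\item As long as the current card and its predecessor are both nonzero, exchange them and move the pointer back one place. Then return to (1).
\end{enumerate}
The card $0$ forces each of the loops within (1), (2), and (4) to terminate. So from any start, the program halts or reaches the beginning of (1). Read the cards following $0$ as a permutation $w$ of $[N-1]$. A pass from the beginning of (1) halts if $w$ is decreasing, and otherwise it applies the operation of Theorem~\ref{ThmWilliams} to $w$. Hence the program always halts. It makes $(N-1)!$ passes if it starts at the successor of the decreasing permutation.
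\end{proof}

\begin{lemma}\label{LemBoard}
There is a robot puzzle on $N+5$ vertices, with $O(\log N)$ states, transitions, and alarms, whose delay is finite and at least $(N-1)!$.
\end{lemma}

\begin{proof}
Let $B'$ be the cycle $(p,x_1,\ldots,x_N,y)$ together with two leaves $r_1,r_2$ attached to $p$. Placing the $N$ cards on $B'$ leaves a set $H$ of four \dfn{holes}. Suppose that $u\in H$, that $H\setminus\{u\}$ meets the cycle, and that $T$ is the component of $B'-(H\setminus\{u\})$ containing $u$. Then $T$ is a tree. For $v\in T\setminus\{u\}$, the \dfn{slide} $u\to v$ moves each card on the path from $u$ to $v$ in $T$ one step toward $u$, so that $v$ becomes a hole in place of $u$.

Between instructions, the holes are $p,y,r_1,r_2$, and the cards lie in order on $x_1,\ldots,x_N$ with the current card on $x_1$. The following sequences of slides carry out the instructions and restore this set of holes:
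\[\begin{array}{ll}
\text{advance:}&p\to x_N,\ \ y\to p,\ \ x_N\to y;\\
\text{move back:}&y\to x_N,\ \ p\to y,\ \ x_N\to p;\\
\text{exchange:}&p\to x_2,\ \ r_1\to p,\ \ p\to x_1,\ \ r_2\to p,\ \ p\to r_1,\ \ x_1\to p,\ \ p\to r_2,\ \ x_2\to p;\\
\text{test:}&p\to x_1,\ \ r_1\to p,\ \ p\to r_1,\ \ x_1\to p.
\end{array}\]
The third slide of a test has $T=\{p,r_1\}$ and moves the card being tested.

Expand the program of Lemma~\ref{LemProgram} into a flowchart with $O(\log N)$ nodes and arcs. Each node has a prescribed set of holes, and each arc is a slide. At the third slide of a test for a set $A$, the flowchart branches into two \dfn{test arcs}, one for cards in $A$ and one for cards outside $A$. A \dfn{snapshot} is a node together with a placement of the cards on the non-holes. Each snapshot at a non-halting node has a unique successor. Every snapshot leads to a halting node, since it first completes its current instruction. Define its \dfn{height} to be the number of slides needed to halt. Some snapshot has height at least $(N-1)!$.

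We now define the puzzle. Form $B$ by adding to $B'$ a vertex $o$ adjacent to all others. The pieces are the cards and four \dfn{blanks}. The states are the nodes and arcs of the flowchart. A node may swap with the blanks. A test arc may swap with the cards assigned to it, and any other arc may swap with all cards. For each arc $e$ from $q$ to $q'$, with slide $u\to v$, include the transitions $(u,\{q,e\})$ and $(v,\{e,q'\})$.

For a node $q$ with holes $H$, put $R_q=L_q=H\cup\{o\}$. For an arc $e$ with slide $u\to v$, tree $T$, and initial holes $H$, put $R_e=T$ and $L_e=(H\setminus\{u\})\cup\{o\}$. A configuration with the robot in state $\kappa$ is \dfn{proper} if the robot is on $R_\kappa$ and all blanks are on $L_\kappa$. Both kinds of moves preserve properness. A proper configuration whose state is a node determines a snapshot.

Let $I=\{x_3,\ldots,x_{N-1}\}$, which is disjoint from every $L_\kappa$. Add alarms for the following events:
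\begin{enumerate}[(a)]
\item the robot is in a halting state;
\item a blank is on $I$;
\item the robot is in state $\kappa$ and is outside $R_\kappa$;
\item the robot is in state $\kappa$ and is outside $I\setminus\{x_3\}$, while a blank is outside $I\cup L_\kappa$.
\end{enumerate}
Events (a)--(c) require $O(\log N)$ simple alarms. Only eight vertices lie outside $I$, so (d) requires $O(1)$ pair alarms for each state. A proper configuration can sound only alarm (a).

To see that the delay is finite, begin with a silent configuration. If the robot is on $I$, then its state is an arc other than a test arc, so it can walk along $I$ to $x_3$. At this point, either an alarm sounds or the configuration is proper. In a proper configuration, a robot whose state is an arc can become a node: a test arc is already at an end of its slide, and any other arc can walk to one. A robot whose state is a non-halting node can reach any hole by way of $o$ and then perform the next slide. Thus we can follow the flowchart until it halts.

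For the lower bound, consider a walk through proper configurations. While the state is a node, the snapshot does not change. When the state becomes an arc with slide $u\to v$, the robot enters and later leaves this state at $u$ or $v$. In between, it moves within a tree, so the net effect on the cards depends only on where it enters and leaves. For a test arc, it can cross between $u$ and $v$ only if the tested card is assigned to that arc. Hence the snapshots before and after are either equal or one is the successor of the other. The height therefore changes by at most $1$ each time, and the delay is at least $(N-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLarge}]
Apply Lemma~\ref{LemRobot} to the puzzle from Lemma~\ref{LemBoard}, and then remove the pair alarms one at a time using Lemma~\ref{LemPair}. We obtain graphs on $N+O(\log N)$ vertices, with $O(\log N)$ simple alarms, whose delay is finite and at least $(N-1)!$. By Proposition~\ref{PropLock}, there is an absolute constant $C_1$ such that every $n\geq N+C_1\log N$ admits a connected friends-and-strangers graph of diameter at least $(N-1)!$. Take $N=n-\lceil C_1\log n\rceil$.
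\end{proof}

\section{Concluding Remarks and Open Problems}\label{Sec:Conclusion}

\subsection{The largest possible diameter}
Theorem~\ref{ThmDiameter} is exact, but Theorem~\ref{ThmLarge} falls short of the trivial upper bound $n!$ by a factor of $e^{O(\log^2n)}$. The loss comes from the $O(\log n)$ people who are needed to read the cards. Can a connected friends-and-strangers graph have diameter $n!/n^{O(1)}$?

\subsection{Other graphs}
The graph $X$ in Theorem~\ref{ThmLarge} has vertices of degree $n-O(\log n)$. It would be interesting to know whether a connected $\FS(X,Y)$ can have superpolynomial diameter when $X$ has bounded degree. One could also look for an analogue of Theorem~\ref{ThmDiameter} when $X$ is a theta graph.

\end{document}
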